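\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OOO}{\mathscr O}
\newcommand{\Q}{\mathscr Q}
\newcommand{\Cf}{\mathscr C(f)}
\newcommand{\W}{\mathscr W}
\newcommand{\CW}{\mathscr{CW}}
\newcommand{\Hc}{\mathscr H}
\newcommand{\hcr}{\HH^5_\RR}
\newcommand{\n}{\operatorname{\mathtt n}}
\newcommand{\tr}{\operatorname{\mathtt{tr}}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SUf}{\operatorname{SU}_f(\OOO)}

\title{Waterworlds of binary Hamiltonian forms as graphs}
\author{Claude}
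\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Parkkonen and Paulin on the
topology of the waterworld of an indefinite binary Hamiltonian form
$f$, the quaternionic counterpart of Conway's river and of
Bestvina-Savin's ocean. We use the intermediate value theorem along
two families of geodesic lines in order to write down the inverse of
the closest point mapping. The only arithmetic inputs are the
finiteness of the class number and Minkowski's convex body theorem,
and $f$ need not be integral.
\end{abstract}

\section{Introduction}

In \cite{Con}, Conway displays the values of an integral binary
quadratic form on the regions into which the tree of $\SL_2(\ZZ)$ cuts
the hyperbolic plane. For an indefinite anisotropic form, the border
between the positive and the negative regions is a line, his {\it
river}. Bestvina and Savin \cite{BS} treat binary Hermitian forms over
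imaginary quadratic fields, with Mendoza's spine \cite{Men} in place
of the tree. Their border, the {\it ocean}, projects homeomorphically
onto a hyperbolic plane.

Parkkonen and Paulin \cite{PP} have carried this theory over to
Hamilton's quaternion algebra $\HH$, where a new feature appears:
indefinite integral forms always represent $0$. In this paper, we give
a short and self-contained proof of their main theorem.

Let $A\subset\HH$ be a definite quaternion algebra over $\QQ$ and
$\OOO$ a maximal order of $A$. The real hyperbolic space $\hcr$ is
tiled by the {\it Ford-Voronoi cells} $\Hc_\alpha$ of $\SL_2(\OOO)$,
one for each cusp $\alpha\in\PP^1_r(A)$. Let $f$ be an indefinite
binary Hamiltonian form, $\SUf$ its stabilizer in $\SL_2(\OOO)$, and
$\Cf$ the hyperbolic hyperplane bounded by the zeros of $f$. A cusp
and its cell are {\it positive}, {\it negative} or {\it flooded}
according to whether $f$ is positive, negative or zero at this cusp.
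The {\it waterworld} $\W(f)$ is the set of points lying both in a
positive and in a negative cell. The {\it sourced} and the {\it
coned-off} waterworlds are
$$
\W_+(f)=\W(f)\cup\bigcup_{\alpha\ \rm flooded}\Hc_\alpha\;,\qquad
\CW(f)=\W(f)\cup\bigcup_{\alpha\ \rm flooded}\;\;
\bigcup_{x\in\W(f)\cap\Hc_\alpha}[x,\alpha[\;,
$$
where $[x,\alpha[$ is the geodesic ray from $x$ to $\alpha$. The
following result is \cite[Theo.~1.2]{PP} when $f$ is integral. See
Theorem \ref{theo:main} for the complete version, which is
\cite[Theo.~5.11]{PP} and also describes $\W_+(f)$ and $\W(f)$.

\begin{theo}\label{theo:intro}
If no two flooded cells meet, then the closest point mapping
$\pi:\hcr\to\Cf$ restricts to an $\SUf$-equivariant homeomorphism from
$\CW(f)$ onto $\Cf$.
\end{theo}

The proof in \cite{PP}, which builds on the one in \cite{BS} and is
the only one we know of, goes from local to global. It determines
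successively the links of the cells of $\W(f)$ of dimension $3$, $2$,
$1$ and $0$, and concludes by a covering argument. The properness
required by this argument comes from the cocompactness of $\SUf$ on
$\W(f)$, proved by bounding the values of $f$, and from the theorem of
Borel and Harish-Chandra.

We proceed instead as follows. On a geodesic line perpendicular to
$\Cf$, there is exactly one point at which the nearest positive cusp
and the nearest negative cusp are equally far, the flooded cusps being
ignored. These points form a graph over $\Cf$, which contains $\W(f)$
and is a deformation retract of $\W_+(f)$. The same argument on the
geodesic lines ending at a flooded cusp $\alpha$ shows that
$\Hc_\alpha$ cuts a topological halfspace out of this graph. Replacing
these halfspaces by cones gives the inverse of $\pi$ on $\CW(f)$. No
link, covering map or finiteness property of $\SUf$ is involved.

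Several ingredients are borrowed. Distances to cusps are viewed as
linear functions on a cone of forms, as in \cite{BS,PP} and in the
tradition of Voronoi's reduction theory (see also \cite{Ash,EP}). The
fact that a perpendicular to $\Cf$ can cross a wall between cells of
different signs in only one direction is a step of the earlier proofs
(\cite[\S 6]{BS} and \cite[Lem.~5.10]{PP}). Its Euclidean relative is
the monotonicity of the dividing chain in the construction of Voronoi
diagrams by Shamos and Hoey \cite{SH}. Our point is that, when stated
for minima of linear functions rather than for walls, this
monotonicity proves the whole theorem.

Section \ref{sec:back} sets up the notation. Section \ref{sec:min}
proves the two classical properties of positive definite forms that we
need. Section \ref{sec:water} contains the proof of the theorem, and
ends with an integral form satisfying its disjointness assumption.

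\section{Backgrounds}\label{sec:back}

We refer to \cite{Vig} for quaternion algebras and to \cite{Rat} for
the models of hyperbolic space. The reduced norm and trace of $\HH$
are denoted by $\n$ and $\tr$. For $K=A$ or $K=\HH$, the right
projective line $\PP^1_r(K)$ is identified with $K\cup\{\infty\}$ by
$[u:v]\mapsto uv^{-1}$.

\subsection{Background on binary Hamiltonian forms}

The {\it binary Hamiltonian forms}
$$
q(u,v)=a\n(u)+\tr(\overline u\,b\,v)+c\n(v)\qquad(a,c\in\RR,\ b\in\HH)
$$
make up a real vector space $\Q$. The discriminant $\Delta(q)=\n(b)-ac$
is a quadratic form of signature $(5,1)$ on $\Q$. Let
$\langle\cdot,\cdot\rangle$ be the symmetric bilinear form with
$\langle q,q\rangle=\Delta(q)$. When $a\ne0$, we have
\begin{equation}\label{eq:square}
q(u,v)=a\n(u+a^{-1}bv)-a^{-1}\Delta(q)\n(v)\;.
\end{equation}
The indefinite forms are those with $\Delta>0$, and the cone $\Q^+$ of
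positive definite forms is one of the two components of $\{\Delta<0\}$.

We use the projective model $\hcr=\Q^+/\RR_+^\times$, on which
$g\in\SL_2(\HH)$ acts isometrically by $q\mapsto q\circ g^{-1}$. Its
points at infinity $z\in\HH$ and $\infty$ are the rays of the forms
$$
e_z(u,v)=\n(u-zv)\qquad{\rm and}\qquad e_\infty(u,v)=\n(v)\;,
$$
and the point $(z,r)$ of the upper halfspace model is the ray of
$e_z+r^2e_\infty$. We use the same letter for a subset of $\hcr$ and
for the corresponding cone in $\Q^+$, and likewise for a homogeneous
map between cones and the map it induces. Words such as compact,
proper or homeomorphic, when applied to cones, refer to their images
in $\hcr$. In this model, hyperbolic convexity is linear convexity, and
$$
[q,\alpha[\;=\{q+te_\alpha\;:\;t\ge0\}\;.
$$

Expanding both sides gives
\begin{equation}\label{eq:polar}
q(z,1)=-2\langle q,e_z\rangle\qquad{\rm and}\qquad
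q(1,0)=-2\langle q,e_\infty\rangle\;.
\end{equation}
Thus an indefinite form $f$ vanishes at $\alpha\in\PP^1_r(\HH)$ exactly
when $e_\alpha\in f^\perp$, so that $\Cf=\Q^+\cap f^\perp$. The closest
point mapping $\pi$ is the linear projection onto $f^\perp$ with
kernel $\RR f$.

\subsection{Background on Ford-Voronoi cells}

The reduced norm of a nonzero left ideal $I\subset\OOO$ is
$\n(I)=[\OOO:I]^{1/2}\ge1$. It extends to fractional ideals, with
$\n(I\lambda)=\n(I)\n(\lambda)$ for $\lambda\in A^\times$. Hence the
{\it value} of $q\in\Q$ at a cusp $\alpha=[u:v]\in\PP^1_r(A)$,
$$
q[\alpha]=\frac{q(u,v)}{\n(\OOO u+\OOO v)}\;,
$$
is well defined, and it is linear in $q$. Note that
\begin{equation}\label{eq:ealpha}
e_\alpha[\alpha]=0\qquad{\rm and}\qquad
e_\alpha[\beta]>0\ \ \text{for all cusps }\beta\ne\alpha\;.
\end{equation}
Applying $g\in\SL_2(\OOO)$ to $(u,v)$ does not change $\OOO u+\OOO v$,
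so that $(q\circ g^{-1})[g\alpha]=q[\alpha]$.

When $q\in\Q^+$ is normalized by $\Delta(q)=-1$, Equation
\eqref{eq:polar} shows that $q[\alpha]$ is the distance $d_\alpha$ to
the cusp $\alpha$ as defined in \cite[\S 3]{PP}, and that its sublevel
sets are the horoballs centered at $\alpha$. The {\it Ford-Voronoi
cell} of $\alpha$ is
$$
\Hc_\alpha=\{q\in\Q^+\;:\;q[\alpha]\le q[\beta]\ \text{ for all cusps }
\beta\}\;.
$$

\section{On the minima of positive definite forms}\label{sec:min}

We use two classical theorems. The nonzero left fractional ideals of
$\OOO$ fall into finitely many classes modulo right multiplication by
$A^\times$ (see \cite[Chap.~III, \S 5]{Vig}). By Minkowski's theorem, a
compact convex symmetric subset of $\RR^8$ with volume at least $2^8V$
contains a nonzero point of any lattice with covolume $V$ (see
\cite[Chap.~III]{Cas}).

\begin{lemm}\label{lem:min}
(1) If $K$ is a compact set of positive definite forms and $R>0$, only
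finitely many cusps $\alpha$ satisfy $q[\alpha]\le R$ for some $q\in K$.

\smallskip\noindent(2) There exists $\gamma>0$ such that, for every
$q\in\Q^+$, some cusp $\alpha$ satisfies
$q[\alpha]\le\gamma\sqrt{-\Delta(q)}$.
\end{lemm}

\begin{proof}
(1) Choose an ideal contained in $\OOO$ in each class, and let $N$ be
the largest of their norms. Every cusp can be written $\alpha=[u:v]$
with $\OOO u+\OOO v$ one of these ideals. Then $q[\alpha]\le R$ implies
$q(u,v)\le NR$, which confines $(u,v)$ to a bounded subset of the
lattice $\OOO\times\OOO$, uniformly in $q\in K$.

(2) Let $\omega$ be the volume of the unit ball of
$\HH\times\HH=\RR^8$, let $V$ be the covolume of $\OOO\times\OOO$, and
let $\gamma=(2^8V/\omega)^{1/4}$. By Equation \eqref{eq:square}, the
ellipsoid $\{q\le\gamma\sqrt{-\Delta(q)}\}$ has volume
$\omega\gamma^4=2^8V$. It hence contains a nonzero
$(u,v)\in\OOO\times\OOO$, and $q[\alpha]\le q(u,v)$ for $\alpha=[u:v]$.
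\end{proof}

For every nonempty set $S$ of cusps and $q\in\Q^+$, let
$$
m_S(q)=\min_{\beta\in S}\;q[\beta]\;,
$$
and write $m$ when $S$ is the set of all cusps. By Assertion (1), this
minimum is attained, and is locally a minimum of finitely many linear
functions. Hence $m_S$ is positive and continuous, and for every
$e\in\Q$,
\begin{equation}\label{eq:mono}
\text{if $e[\beta]>0$ for all $\beta\in S$, then $t\mapsto m_S(q+te)$
is strictly increasing}
\end{equation}
where it is defined: given $t<t'$, evaluate at a cusp which realizes
the minimum for $t'$.

Assertion (1) also shows that the cells
$\Hc_\alpha=\{q:q[\alpha]=m(q)\}$ form a locally finite closed cover
of $\hcr$. By Assertion (2), each $\Hc_\alpha$ lies in a horoball
centered at $\alpha$. An intersection of two or more cells is therefore
compact. It is a convex polyhedron, since only finitely many of its
defining inequalities matter on a compact neighbourhood of it.

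\section{Waterworlds}\label{sec:water}

Let $f$ be any indefinite binary Hamiltonian form. Multiplying $f$ by a
positive constant changes none of the objects under study, so we
assume that $\Delta(f)=1$. Since $A$ is dense in $\HH$, there are both
positive and negative cusps. Let $m_+$ and $m_-$ be the functions
$m_S$ of these two sets of cusps, so that
\begin{equation}\label{eq:W}
\W(f)=\{q\in\Q^+\;:\;m_+(q)=m_-(q)=m(q)\}\;.
\end{equation}
For every flooded cusp $\alpha$, consider the continuous function
$$
\delta_\alpha(q)=\min_{\beta\ne\alpha}\;q[\beta]-q[\alpha]\;.
$$
It is nonnegative exactly on $\Hc_\alpha$, and positive exactly at the
points lying in no other cell.

Before stating the main result, we prove two propositions, both by
means of the following observation.

\begin{lemm}\label{lem:cross}
Let $Y$ be a topological space, $J$ an open interval and
$h:Y\times J\to\RR$ a continuous map. Assume that each $h(y,\cdot)$ is
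strictly increasing and takes positive and negative values. Then there
is a continuous map $\varphi:Y\to J$ such that $h(y,t)$ has the same
sign ($+$, $0$ or $-$) as $t-\varphi(y)$.
\end{lemm}

\begin{proof}
Let $\varphi(y)$ be the unique zero of $h(y,\cdot)$. For every $t\in J$,
the sets $\{\varphi<t\}=\{h(\cdot,t)>0\}$ and
$\{\varphi>t\}=\{h(\cdot,t)<0\}$ are open.
\end{proof}

We first move along the geodesic lines perpendicular to $\Cf$.

\begin{prop}\label{prop:graph}
For every $p\in\Cf$, the fiber $(p+\RR f)\cap\Q^+$ of $\pi$ contains a
unique form $\sigma(p)$ at which $m_+=m_-$. The map $\sigma$ is
continuous, homogeneous of degree $1$ and $\SUf$-equivariant.
Furthermore:

\smallskip\noindent(1) We have $\W(f)\subset\sigma(\Cf)\subset\W_+(f)$,
and $\sigma(p)\in\W(f)$ if and only if $\sigma(p)$ lies in a
nonflooded cell.

\smallskip\noindent(2) If $\alpha$ is flooded, then $\delta_\alpha(q)$
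does not decrease as $q$ moves towards $\sigma(p)$ in the fiber of $p$.
In particular, $\delta_\alpha(q)\le\delta_\alpha(\sigma(\pi(q)))$ for
every $q\in\Q^+$.

\smallskip\noindent(3) The map $\pi:\W_+(f)\to\Cf$ is proper.
\end{prop}

\begin{proof}
By homogeneity, we may normalize $p$ by $\Delta(p)=-1$. Then
$\Delta(p+sf)=s^2-1$, and $(p,s)\mapsto p+sf$ identifies
$\Cf\times\,]-1,1[$ with $\hcr$. By \eqref{eq:mono} applied to
$e=\pm f$, the function $m_+(p+sf)$ is strictly increasing in $s$, and
$m_-(p+sf)$ is strictly decreasing.

If $p+sf$ lies in a cell $\Hc_\alpha$ with $s\,f[\alpha]\ge0$, then
Lemma \ref{lem:min} (2) gives
\begin{equation}\label{eq:key}
0<m(p)\le p[\alpha]\le(p+sf)[\alpha]=m(p+sf)\le\gamma\sqrt{1-s^2}\;.
\end{equation}
Hence for $s$ close to $1$, the form $p+sf$ lies only in negative
cells, and $m_+>m_-$ there. Similarly, $m_+<m_-$ for $s$ close to $-1$.
Lemma \ref{lem:cross}, applied to $m_+-m_-$, gives the existence,
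uniqueness and continuity of $\sigma$. Its equivariance follows from
the uniqueness, since $\SUf$ preserves $f$, $m_+$ and $m_-$.

(1) The first inclusion follows from Equation \eqref{eq:W}. If
$\sigma(p)$ lies in a nonflooded cell, then $m$ equals $m_+$ or $m_-$
at $\sigma(p)$, hence equals both, and $\sigma(p)\in\W(f)$. Otherwise,
$\sigma(p)$ is not in $\W(f)$, and it lies in a flooded cell.

(2) On the fiber, $\min\{m_+,m_-\}$ equals $m_+$ before $\sigma(p)$ and
$m_-$ after it, so it increases towards $\sigma(p)$ from both sides.
The values at all the flooded cusps are constant on the fiber.

(3) Every point $p+sf$ of $\W_+(f)$ lies in a flooded cell or in cells
of both signs, hence in a cell $\Hc_\alpha$ with $s\,f[\alpha]\ge0$. By
Equation \eqref{eq:key}, $|s|$ stays away from $1$ when $p$ stays in a
compact set. Since $\W_+(f)$ is closed by local finiteness, the result
follows.
\end{proof}

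We now move along the geodesic lines of $\Cf$ ending at a flooded cusp
$\alpha$. The set
$$
Y_\alpha=\{y\in f^\perp\;:\;\Delta(y)=0,\ y[\alpha]=1\}
$$
contains one representative of each point other than $\alpha$ of the
$3$-sphere at infinity of $\Cf$, and is homeomorphic to $\RR^3$. Recall
that $e_\alpha\in f^\perp$. By Equation \eqref{eq:polar}, there is a
constant $\kappa>0$, depending only on $\alpha$, such that
$\Delta(q+te_\alpha)=\Delta(q)-\kappa t$ whenever $q[\alpha]=1$. Hence
$(y,t)\mapsto y+te_\alpha$ identifies $Y_\alpha\times\,]0,+\infty[$
with $\Cf$. (These are upper halfspace coordinates with $\alpha$ at
infinity, $t$ being proportional to the square of the height.)

\begin{prop}\label{prop:flood}
For every flooded cusp $\alpha$, there is a continuous map
$\varphi_\alpha:Y_\alpha\to\,]0,+\infty[$ such that
$\delta_\alpha(\sigma(y+te_\alpha))$ has the same sign as
$t-\varphi_\alpha(y)$.
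\end{prop}

\begin{proof}
Let us check the assumptions of Lemma \ref{lem:cross} for
$h(y,t)=\delta_\alpha(\sigma(y+te_\alpha))$.

For $p\in\Cf$ and $t>0$, the form $\sigma(p)+te_\alpha$ is in the fiber
of $p+te_\alpha$. By \eqref{eq:ealpha} and \eqref{eq:mono}, and then by
Proposition \ref{prop:graph} (2), we have
$$
\delta_\alpha(\sigma(p))<\delta_\alpha(\sigma(p)+te_\alpha)
\le\delta_\alpha(\sigma(p+te_\alpha))\;.
$$
Thus $h(y,\cdot)$ is strictly increasing.

The form $q=\sigma(y+te_\alpha)=y+te_\alpha+sf$ satisfies $q[\alpha]=1$
and $-\Delta(q)=\kappa t-s^2$. For small $t$, Lemma \ref{lem:min} (2)
gives $m(q)\le\gamma\sqrt{\kappa t}<q[\alpha]$, so that $h(y,t)<0$.

By Lemma \ref{lem:min} (1), only finitely many cusps $\beta$ satisfy
$(y+e_\alpha)[\beta]\le1$. For large $t$, we hence have
$(y+te_\alpha)[\beta]>1$ for all $\beta\ne\alpha$ by \eqref{eq:ealpha},
so that $h(y,t)\ge\delta_\alpha(y+te_\alpha)>0$.
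\end{proof}

We can now prove the main result, of which Theorem \ref{theo:intro} is
the second assertion. A subset of $\hcr$ is called {\it polyhedral} if
it is a locally finite union of compact convex polyhedra.

\begin{theo}\label{theo:main}
Let $f$ be an indefinite binary Hamiltonian form, integral over $\OOO$
or not.

\smallskip\noindent(1) The map $\pi:\W_+(f)\to\Cf$ is a proper
$\SUf$-equivariant homotopy equivalence.

\smallskip\noindent Assume furthermore that the flooded cells are
pairwise disjoint.

\smallskip\noindent(2) The map $\pi:\CW(f)\to\Cf$ is an
$\SUf$-equivariant homeomorphism.

\smallskip\noindent(3) It restricts to an $\SUf$-equivariant
homeomorphism from $\W(f)$ onto a contractible $4$-manifold with
boundary. The boundary components of $\W(f)$ are the sets
$\W(f)\cap\Hc_\alpha$, one in each flooded cell $\Hc_\alpha$. They are
polyhedral and homeomorphic to $\RR^3$, and so are their images by
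$\pi$.
\end{theo}

\begin{proof}
The group $\SUf$ commutes with $\pi$ and preserves the sign of each
cusp, hence it preserves $\W(f)$, $\W_+(f)$ and $\CW(f)$.

\smallskip
(1) Consider the equivariant homotopy
$$
(q,\lambda)\mapsto(1-\lambda)\,q+\lambda\,\sigma(\pi(q))
\qquad(0\le\lambda\le1)\;.
$$
By Proposition \ref{prop:graph} (1) and (2), it fixes $\W(f)$ pointwise
and maps each flooded cell into itself. It is thus a homotopy in
$\W_+(f)$ from the identity to $\sigma\circ\pi$, while $\pi\circ\sigma$
is the identity of $\Cf$. The map $\pi$ is proper on $\W_+(f)$ by
Proposition \ref{prop:graph} (3). So are its section $\sigma$ and the
above homotopy, which preserves its fibers.

\smallskip
(2) For every flooded cusp $\alpha$, let
$P_\alpha=\sigma^{-1}(\Hc_\alpha)$. As the flooded cells do, these sets
form a locally finite family of pairwise disjoint closed sets. By
Proposition \ref{prop:flood},
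$$
P_\alpha=\{y+te_\alpha\;:\;y\in Y_\alpha,\ t\ge\varphi_\alpha(y)\}\;.
$$
Its boundary $\partial P_\alpha$ is the graph of $\varphi_\alpha$, and
its interior $U_\alpha$ is the set of $p$ such that $\Hc_\alpha$ is the
only cell containing $\sigma(p)$. Let
$$
M=\Cf-\bigcup_{\alpha\ \rm flooded}U_\alpha\;.
$$
By Proposition \ref{prop:graph} (1), we have $\sigma(p)\notin\W(f)$ if
and only if all the cells containing $\sigma(p)$ are flooded. As the
flooded cells are disjoint, this means that $p$ belongs to some
$U_\alpha$. Therefore
\begin{equation}\label{eq:M}
\W(f)=\sigma(M)\qquad{\rm and}\qquad
\W(f)\cap\Hc_\alpha=\sigma(\partial P_\alpha)\;.
\end{equation}
Define $\tau:\Cf\to\hcr$ by $\tau=\sigma$ on $M$ and, on each
$P_\alpha$, by
$$
\tau(p+te_\alpha)=\sigma(p)+te_\alpha\qquad
(p\in\partial P_\alpha,\ t\ge0)\;.
$$
These formulas are continuous on the members of a locally finite closed
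cover of $\Cf$, and they agree on the overlaps $\partial P_\alpha$.
Hence $\tau$ is continuous. Its image is $\CW(f)$ by Equation
\eqref{eq:M}, and $\pi\circ\tau$ is the identity, since $\pi$ is linear
and fixes $e_\alpha$. Thus $\tau$ is a continuous inverse of
$\pi:\CW(f)\to\Cf$.

\smallskip
(3) By Equation \eqref{eq:M}, this homeomorphism maps $\W(f)$ onto $M$
and $\W(f)\cap\Hc_\alpha$ onto $\partial P_\alpha$. Near a point of
$\partial P_\alpha$, the set $M$ is defined by $t\le\varphi_\alpha(y)$,
and the points of $M$ lying in no $\partial P_\alpha$ are interior to
it. Hence $M$ is a $4$-manifold whose boundary components are the
graphs $\partial P_\alpha\simeq Y_\alpha\simeq\RR^3$. Sending
$y+te_\alpha\in P_\alpha$ to $y+\varphi_\alpha(y)e_\alpha$ defines a
continuous retraction of the contractible space $\Cf$ onto $M$, so $M$
is contractible.

Finally, $\W(f)\cap\Hc_\alpha$ is the locally finite union of the
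compact convex polyhedra $\Hc_\alpha\cap\Hc_\beta\cap\Hc_{\beta'}$ with
$\beta$ positive and $\beta'$ negative. Its image is also polyhedral,
since $\pi$ is linear and is proper on $\W_+(f)$.
\end{proof}

\begin{rema}
If there is no flooded cusp, then $\W(f)=\sigma(\Cf)$ by Proposition
\ref{prop:graph} (1), and nothing more is needed. With $\RR$ or
$\mathbb C$ in place of $\HH$, the same lines prove that Conway's river
and Bestvina-Savin's ocean project homeomorphically onto $\Cf$.
\end{rema}

In \cite[Ex.~5.2]{PP}, the disjointness of the flooded cells is
obtained for some integral forms, conditionally on $\SUf$ having only
one cusp. We conclude with an unconditional example.

\begin{exem}
Let $\OOO=\ZZ+\ZZ i+\ZZ j+\ZZ\frac{1+i+j+k}2$ be the Hurwitz order, and
let $f(u,v)=\n(u)-4\n(v)$. In the proof of Lemma \ref{lem:min} (2), we
have $V=\frac14$ and $\omega=4.05\ldots$, so that $\gamma<2$.

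Let $\alpha=uv^{-1}$ and $\beta=u'v'^{-1}$ be distinct flooded cusps.
Since the left ideals of $\OOO$ are principal, we may assume that
$\OOO u+\OOO v=\OOO u'+\OOO v'=\OOO$. The elements of $\OOO$ with even
norm are those of $(1+i)\OOO$. As $4$ divides $\n(u)$ and $\n(u')$, we
hence have $u,u'\in(1+i)^2\OOO=2\OOO$. Therefore
$$
N=\n(v)\n(v')\n(\alpha-\beta)
=\n(u)\n(v')+\n(u')\n(v)-\tr(u\,\overline v\,v'\,\overline{u'})
$$
is a positive multiple of $4$. Every $q\in\Q^+$ with $\Delta(q)=-1$ can
be written $q=\frac1r(e_z+r^2e_\infty)$. By the Cauchy-Schwarz and
triangle inequalities,
$$
q[\alpha]\,q[\beta]=\n(v)\n(v')\,
\frac{(\n(\alpha-z)+r^2)(r^2+\n(z-\beta))}{r^2}\ge N\ge4>\gamma^2\;.
$$
Since $m(q)\le\gamma$, the form $q$ cannot lie in both $\Hc_\alpha$ and
$\Hc_\beta$. The flooded cells of $f$ are thus pairwise disjoint.
\end{exem}

\end{document}
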